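\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\nopagebreak\hfill$\Box$\medskip}

\newcommand{\algname}{\textsc{renewal-consensus}\xspace}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Message-Optimal Randomized Consensus from Noisy Timing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asynchronous consensus among $n$ processes, fewer than half of which may
crash, requires $\Omega(n^2)$ messages. Against an adaptive adversary
that sees every message and every coin flip, the best known protocol
uses $O(n^2\log^2 n)$ (Alistarh, Aspnes, King, and Saia, DISC 2014). We
close this gap with a protocol that uses an expected $O(n^2)$ messages,
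$O(n)$ per process, each of $O(n\log n)$ bits. As in
Aspnes's \emph{noisy scheduling}, the moments at which processes
communicate form independent renewal processes, here generated by the
processes' own votes. The main step of the proof shows that, although the
adversary chooses in hindsight which votes to conceal, the sum of the
concealed votes is always close to a sum of at most three increments of
two random walks. Random timing also gives wait-free consensus from
single-writer registers in an optimal $O(n^2)$ expected steps, improving
on the $O(n^2\log n)$ bound of Bracha and Rachman.
\end{abstract}

\section{Introduction}

No deterministic protocol solves consensus in an asynchronous network
where a process may crash \cite{FLP}. Ben-Or \cite{BenOr} showed that
local coin flips remove this obstacle as long as a majority of the $n$
processes survive. His protocol works even against a \emph{strong
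adversary}, which watches all coin flips and messages and uses what it
sees to choose delays and crashes. It may, however, send exponentially
many messages, and the number that is really needed has remained open.

The efficient protocols for this adversary build a \emph{weak shared
coin} by taking the majority of many random votes \cite{AH,BR}. In shared
memory this approach led to the tight bound of $\Theta(n^2)$ steps of
Attiya and Censor \cite{AC}. Simulating their protocol in a network
\cite{ABD} costs $O(n^3)$ messages. Alistarh, Aspnes, King, and Saia
\cite{AAKS} reduced this to $O(n^2\log^2 n)$ in total and $O(n\log^3 n)$
per process, against a lower bound of $\Omega(n^2)$. As far as we know,
their bounds have not been improved. Quadratic protocols are known when a
common coin is supplied to the processes or obtained from cryptography
\cite{CKS,MMR}, and there is recent progress on subcubic coins for
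Byzantine faults \cite{MW}, but these results do not address the gap.

The logarithms come from votes that have been cast but are not yet widely
known. A coin needs about $n^2$ votes, so a process can afford only a
constant number of messages per vote. In \cite{AAKS} it therefore reports
to small groups often and to large groups rarely, following a fixed
timetable. Roughly speaking, each of the $\log n$ group sizes costs a
constant per vote, and each lets the adversary shift the total by about
$n$.

Our timing is random, as in Aspnes's work on \emph{noisy scheduling}
\cite{Aspnes}. He pairs a race, which is safe under every schedule, with
timing noise that turns the processes into independent renewal processes.
The adversary still sees everything, but it loses the control over timing
that it needs to prolong the race. A strong adversary owns real time, so
we cannot expect any noise from the environment. Each process has a
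second clock, however, namely the number of votes it has cast, and on
this clock it can make its own noise. Our algorithm, \algname, keeps
Aspnes's race and breaks ties with a coin whose communication is timed by
renewal processes.

The rule is that a process talks to a committee of $\Theta(3^k)$ others
whenever its running total has moved by $2^k$. This happens about once in
$4^k$ votes, so the cost per vote is $O(\sum_k (3/4)^k)$. Only
$O(n/3^k)$ committees can be unrepresentative, so the adversary gains
$O(n\sum_k(2/3)^k)$ by exploiting them. Both series converge. The random
timing is essential here. If a process merely reported every $4^k$ votes,
the adversary could wait for a run of equal votes and gain $4^k$ in place
of $2^k$.

This calculation suffices when clearly more than half of the processes
survive. When nearly half may crash, a process can only wait for slightly
less than half of a committee. The adversary can then run one half of the
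network in isolation and decide afterwards how much of its work to
reveal. Most of Section~\ref{sec:mp} is devoted to this difficulty. We
show that the votes can be sorted into two classes, each vote before it
is cast, so that every choice the adversary can make in hindsight amounts
to deleting at most three time intervals, each from one class, up to an
error of $O(n)$.

The result, Theorem~\ref{thm:main}, is a consensus protocol that
tolerates any $t<n/2$ crashes and in which each process sends $O(n)$
messages in expectation. Both the resilience and the total number of
messages are optimal. For general $t$ we get $O(nt)$ messages, in place
of $O(nt+t^2\log^2 t)$ \cite{AAKS}. The improvement is in the number of
messages only. Ours carry $O(n\log n)$ bits each, and the protocol of
\cite{AAKS} remains cheaper when cost is measured in bits.

In Section~\ref{sec:sw} we apply random timing to a second gap. The
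$O(n^2)$ protocol of \cite{AC} relies on a multi-writer register to stop
the voting. With single-writer registers the best bound we know of is
still Bracha and Rachman's $O(n^2\log n)$ \cite{BR}. We obtain $O(n^2)$
by making the moment at which each process notices the end of the voting
random.

Several other ingredients are borrowed. The use of a shared coin inside
the race goes back to \cite{AH,Chandra}, the use of representative
committees to Bracha \cite{Bracha}, and reporting at geometrically spaced
scales to \cite{AAKS}. Sampling a signal when it has moved by a set
amount is familiar in control theory \cite{AB}, and the communication
needed to track a distributed random walk is studied in \cite{LRV}. Random
probing as a way to spread news is the epidemic technique of
\cite{Demers}.

\section{The Consensus Problem}

Each of $n\ge2$ processes, numbered by $[n]=\{1,\dots,n\}$, has an input
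in $\{-1,+1\}$ and may decide one value. A process is \emph{correct} if it
never crashes. We require:
\begin{itemize}
\item \emph{Agreement.} No two processes decide differently.
\item \emph{Validity.} Every decision is the input of some process.
\item \emph{Termination.} With probability $1$, every correct process
decides.
\end{itemize}

\section{Model}

An execution is a sequence of steps, and a \emph{time} is a position in
this sequence. The adversary chooses each step with knowledge of the
entire past, including all local states and the outcomes of all coin
flips so far. It cannot predict future flips. Expected costs are taken
for the worst adversary and the worst inputs. We put $\sgn(0)=+1$.

\subsection{Message Passing}

In one step a process sends a message, receives a message, or flips a
coin. The adversary may crash up to $t<n/2$ processes. Every correct
process keeps taking steps, and every message between correct processes
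is eventually delivered. Messages to or from a crashed process may be
lost. The cost of an execution is the number of messages sent.

\subsection{Single-Writer Registers}

Each process has one atomic register, which it alone writes and which all
processes can read. A step is a read, a write, or a local random choice.
Up to $n-1$ processes may crash. The cost is the total number of steps.

\subsection{Flags and Coins}

The race uses two kinds of shared object. A \emph{flag} has operations
\emph{set} and \emph{test}, implemented as in \cite{ABD}. To set a flag, a
process informs everyone and waits for a majority to acknowledge. To test
it, the process asks everyone and waits for a majority to answer. If some
answer says that the flag has been set, the process sets it too and
returns $1$; otherwise it returns $0$. With registers, a set is a write to
one's own register and a test reads all $n$ registers.

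Say that a flag is \emph{raised} once some set of it has finished. In both
models:
\begin{enumerate}
\item[(F1)] A test that begins after the flag is raised returns $1$.
\item[(F2)] When a test returns $1$, the flag is raised. The earliest set
of a flag is never one performed inside a test.
\end{enumerate}

A \emph{coin} is a protocol that each process may invoke once and that
returns $-1$ or $+1$. It has \emph{parameter} $\delta$ if, for each
$v\in\{-1,+1\}$ and each adversary, with probability at least $\delta$ no
process ever returns $-v$. Here the adversary may choose when each process
invokes the coin and may stop any number of processes.

\section{The \algname Algorithm}

\subsection{The race}

The outer protocol is the race of \cite{Aspnes}, which derives from
\cite{Chandra}, with a coin added. For each round $r\ge1$ there are two
flags $a_{-1}[r]$ and $a_{+1}[r]$ and a separate instance of the coin. A
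process holds a preference $b$, initially its input, and does the
following in round $r=1,2,\dots$.
\begin{enumerate}
\item Test both flags of round $r$. If exactly one test returns $1$, let
$b$ be the index of that flag.
\item Set $a_b[r]$.
\item If $r>1$, test $a_{-b}[r-1]$, and if the result is $0$, decide $b$.
\item Test $a_{-b}[r]$. Then invoke coin $r$, whatever the result. If the
test returned $1$, replace $b$ by the value of the coin.
\end{enumerate}
A process halts when it decides. In the message-passing model it first
sends its decision to everyone, and a process that receives a decision
adopts it and does the same.

\subsection{Committees}

Fix $\eta=1/200$ and $g=4/\eta^3$. For a function $f$ on $[n]$, let $\bar
f$ denote its average.

\begin{lemma}
\label{lem:committees}
For every $k\ge0$ there is a doubly stochastic $n\times n$ matrix $P_k$,
with at most $g3^k$ nonzero entries in each row and each column, such that
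for every $f:[n]\to[-1,1]$ all but at most $\eta n/3^k$ indices $p$
satisfy
\begin{equation}
\label{eq:accurate}
\Bigl|\sum_q P_k(p,q)f(q)-\bar f\Bigr|\le\eta .
\end{equation}
\end{lemma}
\begin{proof}
Marcus, Spielman, and Srivastava \cite[Theorem 1.1]{MSS} prove that for
every $n$ and every $d\ge3$ there are $d$ permutation matrices of order
$n$ whose sum has operator norm at most $2\sqrt{d-1}$ on the vectors
orthogonal to the all-ones vector. Take $d=g3^k$ and let $P_k$ be this sum
divided by $d$. The squares of the left side of (\ref{eq:accurate}), added
over all $p$, come to at most
$(4/d)\sum_q(f(q)-\bar f)^2\le 4n/d=\eta^3n/3^k$. So at most $\eta n/3^k$
of them exceed $\eta^2$.
\end{proof}

These matrices are a fixed part of the protocol. The \emph{level-$k$
committee} of $p$ consists of those $q$ with $P_k(p,q)>0$, and we write
$P_k(p,A)=\sum_{q\in A}P_k(p,q)$. When (\ref{eq:accurate}) holds, we call
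$p$ \emph{accurate for $f$ at level $k$}.

\subsection{The coin}

Let $N=Bn$ and $L=nN$, where $B$ is an integer constant chosen in
Theorem~\ref{thm:coin}. Each process runs a \emph{voter}, which starts
when the process invokes the coin, and a \emph{server}, which is available
from the outset. Every voter and every server has its own
\emph{knowledge}, a set of votes that is initially empty. Every message
carries the whole knowledge of its sender. To \emph{merge} a message is to
add all of these votes to one's own knowledge.

\paragraph*{Voters.}
Voter $p$ casts up to $N$ votes, one at a time. A vote is a fair random
sign, which $p$ adds to its knowledge. Let $S_j$ be the sum of the first
$j$ votes of $p$. Vote $j$ \emph{triggers level $k$} if
\[
|S_j-S_i|=2^k \qquad\text{or}\qquad j-i=4^k,
\]
where $i$ is the last earlier vote that triggered level $k$, or $0$ if
there is none. For each level, the triggering votes form a renewal
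process.

After each vote, $p$ performs an \emph{exchange} for every level that the
vote triggered, one exchange after another, and only then votes again. In
a level-$k$ exchange, $p$ sends a request to each server in its level-$k$
committee. It merges the replies until the set $A$ of servers that have
replied satisfies
\[
P_k(p,A)\ge\tfrac12-\eta .
\]
The exchange is then complete, $A$ is its \emph{reply set}, and later
replies to it are discarded. After all $N$ votes and their exchanges, $p$
sends its knowledge to every server.

\paragraph*{Servers.}
A server that is not frozen merges each message it receives. If it then
knows at least $L/4$ votes, it \emph{freezes} and sends its knowledge, as
a \emph{report}, to every process. Otherwise, if the message was a
request, it replies. A frozen server ignores all messages. A report that
arrives at a process is stored and is also passed to that process's
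server.

\paragraph*{Output.}
Once a process has invoked the coin and holds reports from more than $n/2$
servers, it stops its voter and returns the sign of the sum of the votes
in the union of these reports.

\medskip
Since knowledge is always sent and merged whole, induction on time gives
the following property.
\begin{enumerate}
\item[(K)] Any knowledge that contains a vote also contains everything
that the voter knew on casting it.
\end{enumerate}
In particular, knowledge contains a prefix of each voter's votes. It is
enough to record the length and the sum of each prefix, and to merge by
keeping the longer one. A message thus has $O(n\log n)$ bits, apart from
the round number.

\section{Agreement and Validity}

Safety depends only on (F1) and (F2), and holds for any schedule and any
coin. The arguments are those of \cite{Aspnes,Chandra}, restated for flags
that are not atomic.

\begin{lemma}
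\label{lem:first}
Suppose that some process begins to set $a_b[r]$, and let $p$ be the first
to do so. Then $p$ entered round $r$ preferring $b$, and both of its tests
in step 1 returned $0$. If $r=1$, then $b$ is the input of $p$. If $r>1$,
then $a_b[r-1]$ was raised before $p$ entered round $r$.
\end{lemma}
\begin{proof}
By (F2), this set occurs in step 2, and $p$'s test of $a_b[r]$ returned
$0$. Its test of $a_{-b}[r]$ returned $0$ too, since otherwise it would
have switched to $-b$. So step 1 left its preference unchanged. If $r>1$,
then in round $r-1$ either $p$ set $a_b[r-1]$ in step 2, or it changed its
preference in step 4 after a test of $a_b[r-1]$ returned $1$.
\end{proof}

\begin{lemma}
\label{lem:safety}
\algname satisfies agreement and validity.
\end{lemma}
\begin{proof}
It suffices to consider decisions made in step 3. A process that decides
$b$ in round $r$ has set $a_b[r]$, so repeated use of
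Lemma~\ref{lem:first} shows that $b$ is an input.

Let $r$ be the least round in which a decision is made, say by $q$ for
$b$. Suppose that $a_{-b}[r]$ is ever set, first by $p$. By
Lemma~\ref{lem:first}, $a_{-b}[r-1]$ was raised before $p$ entered round
$r$. Since $q$'s test of this flag returned $0$, that test began before
the flag was raised, and $q$ had raised $a_b[r]$ earlier still. So $p$'s
test of $a_b[r]$ returned $1$, contradicting Lemma~\ref{lem:first}. Hence
$a_{-b}[r]$ is never set. By Lemma~\ref{lem:first}, neither is
$a_{-b}[r']$ for any $r'>r$, and nobody decides $-b$.
\end{proof}

\section{Termination with Message Passing}
\label{sec:mp}

Our goal is to show that the coin is cheap and has a constant parameter.
The first claim is a calculation about renewal processes. The second
takes three steps. We describe the structure of the votes that a given
process fails to see, we give an online labeling of the votes that
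captures this structure for all processes at once, and we show that with
constant probability the votes of both labels drift steadily toward the
desired value. Until Section~\ref{sec:end} we consider a single instance
of the coin.

\subsection{Cost of the coin}

\begin{lemma}
\label{lem:cost}
Each process sends an expected $O(n)$ messages in the coin.
\end{lemma}
\begin{proof}
Fix a voter and a level $k$. If the voter stops early, extend its votes to
$N$ independent fair signs. Cut the first $j$ votes into blocks after each
vote that triggers level $k$, and let $Q_j$ be the sum of the squares of
the block sums, including the unfinished block. Then $Q_j-j$ is a
martingale, so $\E Q_N=N$. Each block that ends because its sum is
$\pm2^k$ contributes $4^k$ to $Q_N$, so there are at most $N/4^k$ of these
in expectation. There are also at most $N/4^k$ blocks of length $4^k$.

The expected number of requests sent by the voter is therefore at most
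$\sum_k g3^k\cdot 2N/4^k=8gN$. A server belongs to at most $g3^k$
level-$k$ committees, so the same bound holds for its replies. The voter's
last message and the server's report account for $2n$ more.
\end{proof}

\begin{lemma}
\label{lem:live}
If the set $G$ of correct processes is a majority, and all of them invoke
the coin and do not halt, then all of them return.
\end{lemma}
\begin{proof}
If one correct server freezes, its report makes every correct server
freeze, and each correct process receives a majority of reports. So
suppose that no correct server freezes. Then no correct process receives a
report or stops its voter, and correct servers answer all requests from
correct voters. All but $\sum_k\eta n/3^k<n/4$ voters are accurate for
$\one_G$ at every level, and so have $P_k(p,G)\ge\frac12-\eta$ for all
$k$. Thus more than $n/4$ correct voters complete all their exchanges and
send $N$ votes each to every server. The correct servers then freeze, a
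contradiction.
\end{proof}

\subsection{Size of an unreported stretch}

Fix a target value $v\in\{-1,+1\}$. For a set $U$ of votes, let
$\sigma(U)$ be their sum, and define their \emph{excess} by
\[
x(U)=\sigma(U)-\frac{v\,|U|}{\sqrt L}.
\]
The excess is additive. If a large set has small excess, then its sum has
sign $v$.

A \emph{stretch} is a set of consecutive votes of one voter. It is
\emph{$k$-quiet} if none of its votes, except possibly the last, triggers
level $k$. If a stretch is not $k$-quiet, then a level-$k$ exchange begins
and completes between its first and last votes. The next lemma is where
the random timing is used. Its bound holds in every execution, however
long the adversary waits for a lopsided stretch.

\begin{lemma}
\label{lem:quiet}
A $k$-quiet stretch $U$ has $|x(U)|\le3\cdot2^k$. Moreover, let
$m_1,\dots,m_n$ be non-negative integers with $|\{p:m_p>k\}|\le2n/3^k$ for
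all $k\ge0$. If a family of stretches contains at most $4m_p+5$ stretches
of each voter $p$, all of them $m_p$-quiet, then the sum of $|x(U)|$ over
the family is at most $627n$.
\end{lemma}
\begin{proof}
Let $U$ consist of votes $j,\dots,j'$, and let $i<j$ be the last earlier
vote that triggered level $k$, or $0$. Both $S_{j-1}$ and $S_{j'}$ are
within $2^k$ of $S_i$, so $|\sigma(U)|\le2\cdot2^k$. Also
$|U|\le\min(4^k,N)\le2^k\sqrt N\le2^k\sqrt L$. This proves the first
claim. For the second, the voters with $m_p=0$ contribute at most $15n$,
and the others contribute at most
\[
\sum_{k\ge0}\frac{2n}{3^k}\,(4k+9)\cdot3\cdot2^{k+1}=612n .
\]
\end{proof}

\subsection{Structure of the hidden votes}
\label{sec:hidden}

Fix an execution, and a process that returns a value in it. Let $K$ be the
union of the reports that this process uses. Call the votes in $K$
\emph{visible}, and let $H$ be the set of all other votes cast at any time
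in the execution. These are the \emph{hidden} votes. The reasoning in this
subsection is deterministic.

A voter or server is \emph{tainted} from the moment it knows a hidden
vote. By (K), a vote is hidden if and only if its voter is tainted just
after casting it. So each voter's visible votes precede its hidden ones.
Let $Z'$ be the set of servers that are ever tainted. The servers whose
reports make up $K$ learn nothing after reporting, so they are never
tainted, and
\[
|Z'|<n/2 .
\]

A completed exchange is \emph{dirty} if its voter is tainted when it
begins, \emph{clean} if its voter is untainted when it completes, and
\emph{crossing} otherwise. A voter performs clean exchanges, then at most
one crossing exchange, then dirty ones. Every server in the reply set of a
dirty exchange has been tainted by the request. Every server in the reply
set of a clean exchange was untainted when the exchange began.

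Let $\tau$ be the first time at which at least $(\frac12-2\eta)n$ servers
are tainted, with $\tau=\infty$ if there is no such time. Before $\tau$,
the adversary has too little room to hide much.

\begin{lemma}
\label{lem:before}
The set $H_0$ of hidden votes cast before $\tau$ has $|x(H_0)|\le627n$.
\end{lemma}
\begin{proof}
Let $Z^-$ be the set of servers tainted before $\tau$, so that
$|Z^-|<(\frac12-2\eta)n$. Let $m_p$ be the least level at which $p$ is
accurate for $\one_{Z^-}$. By Lemma~\ref{lem:committees}, at most $\eta
n/3^k$ voters have $m_p>k$. Since $P_{m_p}(p,Z^-)<\frac12-\eta$, voter $p$
cannot complete a dirty level-$m_p$ exchange before $\tau$. Its votes in
$H_0$ therefore form an $m_p$-quiet stretch, and Lemma~\ref{lem:quiet}
applies.
\end{proof}

Now suppose that $\tau$ is finite, and let $Z\subseteq Z'$ be the set of
servers tainted at time $\tau$. From then on the network has two sides of
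nearly equal size. Dirty exchanges must use almost all of the committee's
members on one side, and clean exchanges almost all of its members on the
other.

To make this precise, call $h:[n]\to[-1,1]$ a \emph{guess} if $\bar h=0$.
The \emph{score} under $h$ of a level-$k$ exchange by $p$ with reply set
$A$ is
\[
s_h=\sum_{q\in A}P_k(p,q)\,h(q).
\]
Scores do not depend on $K$. The quality of a guess does, and we measure
it by
\[
\rho(h)=\frac1n\sum_{q\in Z}h(q).
\]
Let $\kappa_h(p)$ be the least $k$ such that, at every level $k$ or
higher, $p$ is accurate for the four functions $\one_Z$, $\one_{Z'}$,
$h\one_Z$, and $h(1-\one_Z)$. By Lemma~\ref{lem:committees},
\begin{equation}
\label{eq:kappa}
|\{p:\kappa_h(p)>k\}|\le4\sum_{i\ge k}\frac{\eta n}{3^i}=\frac{6\eta n}{3^k}.
\end{equation}

\begin{lemma}
\label{lem:score}
Consider an exchange by $p$, of level at least $\kappa_h(p)$, that begins
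after $\tau$. If it is dirty, then $|s_h-\rho(h)|\le7\eta$. If it is
clean, then $|s_h+\rho(h)|\le7\eta$.
\end{lemma}
\begin{proof}
Write $w(\cdot)=P_k(p,\cdot)$, where $k$ is the level, and let $A$ be the
reply set. We have $w(A)\ge\frac12-\eta$, and accuracy gives
$w(Z)\ge\frac12-3\eta$ and $w(Z')\le\frac12+\eta$.

If the exchange is dirty, then $A\subseteq Z'$. The symmetric difference
of $A$ and $Z$ then has weight at most
$w(Z'\setminus A)+w(Z'\setminus Z)\le2\eta+4\eta$. So $s_h$ is within
$6\eta$ of $\sum_{q\in Z}w(q)h(q)$, which is within $\eta$ of $\rho(h)$.

If it is clean, then $A$ lies in the complement of $Z$, whose weight is at
most $\frac12+3\eta$. So $s_h$ is within $4\eta$ of $\sum_{q\notin
Z}w(q)h(q)$. This is within $\eta$ of the average of $h(1-\one_Z)$, which
is $-\rho(h)$ because $\bar h=0$.
\end{proof}

\subsection{Labeling the votes}

If we knew $Z$ in advance, Lemma~\ref{lem:score} would let us recognize
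most hidden votes before they are cast. But $Z$ and $\tau$ depend on the
future, and there are far too many candidates for a union bound. We
therefore introduce an observer who watches the execution and tries to
learn the two sides. The observer belongs to the analysis only. It knows
nothing of $K$, so the same observer serves for all processes.

The observer divides time into \emph{periods} and holds one guess $h$
throughout each period. The first guess is $h=0$. For each voter $p$ it
keeps a \emph{label} $\ell_p\in\{-1,+1\}$ and a count $c_p$ of
\emph{strikes}. At the start of each period these are reset to $+1$ and
$0$. The \emph{rank} of $p$ is $\lfloor c_p/4\rfloor$. The rules are as
follows.
\begin{enumerate}
\item Each vote receives the label that its voter has just before the vote
is cast.
\item When $p$ completes an exchange that began in the current period and
whose level is at least the rank of $p$, the observer \emph{examines} it.
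If $\ell_p s_h\ge\frac14$, nothing happens. Otherwise the exchange is a
strike: $c_p$ increases by $1$, and $\ell_p$ becomes $\sgn(s_h)$.
\item The period ends as soon as, for some $k$, the set $Q$ of voters of
rank greater than $k$ has more than $n/3^k$ members. Each $p\in Q$ had
four strikes while its rank was $k$, all of level at least $k$. For any
guess $h'$, let $\mu_{h'}(p)$ be the median of $|s_{h'}|$ over the first
three of these. The next period uses a guess $h'$ that maximizes
$\sum_{p\in Q}\mu_{h'}(p)$.
\end{enumerate}
The maximum exists by compactness, and ties are broken by any fixed rule.
Informally, the observer stops trusting the small committees of a voter
that keeps surprising it, and it changes its guess when too many voters
have done so.

Return now to the setting of Section~\ref{sec:hidden}, with $\tau$ finite.

\begin{lemma}
\label{lem:three}
At most three periods contain times at or after $\tau$.
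\end{lemma}
\begin{proof}
Suppose that the period containing $\tau$ ends and that the next period
ends as well, with $k$ and $Q$ as in rule 3. All exchanges used to choose
the following guess $h$ began after $\tau$. We show that $|\rho(h)|$ is
large, and then that the period using $h$ never ends.

Let $h'$ be any guess, and let $p\in Q$ have $\kappa_{h'}(p)\le k$. At
most one of the three exchanges of $p$ is crossing. By
Lemma~\ref{lem:score}, at least two of the three values $|s_{h'}|$ are
within $7\eta$ of $|\rho(h')|$, and hence so is their median
$\mu_{h'}(p)$. By (\ref{eq:kappa}), this applies to all but $6\eta|Q|$
members of $Q$. For the remaining members the median lies in $[0,1]$.

Let $h^*$ equal $1$ on $Z$ and $-|Z|/(n-|Z|)$ elsewhere. This is a guess
because $|Z|<n/2$, and $\rho(h^*)=|Z|/n\ge\frac12-2\eta$. Since $h$ is a
maximizer,
\[
|\rho(h)|+13\eta
\;\ge\;\frac1{|Q|}\sum_{p\in Q}\mu_h(p)
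\;\ge\;\frac1{|Q|}\sum_{p\in Q}\mu_{h^*}(p)
\;\ge\;(1-6\eta)\bigl(\tfrac12-9\eta\bigr)
\;\ge\;\tfrac12-12\eta .
\]
So $|\rho(h)|-7\eta\ge\frac12-32\eta>\frac14$.

In the period that uses $h$, suppose that $c_p$ reaches $4\kappa_h(p)$.
From then on, only exchanges of level at least $\kappa_h(p)$ are examined
for $p$. By Lemma~\ref{lem:score}, the clean ones among them all have
scores of one sign and of absolute value greater than $\frac14$. So only
the first of them can be a strike. The same holds for the dirty ones, and
there is at most one crossing exchange. Thus $p$ has at most three more
strikes, and its rank never exceeds $\kappa_h(p)$. By (\ref{eq:kappa}),
the condition in rule 3 is never met.
\end{proof}

For a time interval $I$ and a label $\ell$, let $V(I,\ell)$ be the set of
votes with label $\ell$ cast during $I$. The next lemma holds whether the
guess is good or bad. A bad guess causes many strikes, and so its period
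ends before much error can accumulate.

\begin{lemma}
\label{lem:track}
Let $I$ be the part of a period that lies at or after $\tau$, let $h$ be
the guess of that period, and let $\lambda=\sgn\rho(h)$. Then the set
$H_I$ of hidden votes cast during $I$ satisfies
\[
|x(H_I)-x(V(I,\lambda))|\le627n .
\]
\end{lemma}
\begin{proof}
Let $r_p$ be the highest rank that $p$ has in the period, not counting the
step that ends the period if there is one. By rule 3, at most $n/3^k$
voters have $r_p>k$. Put $m_p=\max(r_p,\kappa_h(p))$. By (\ref{eq:kappa}),
at most $2n/3^k$ voters have $m_p>k$.

Cut the votes that $p$ casts during $I$ into stretches, making a cut at
each strike of $p$ and just before its first hidden vote. At most $4r_p+3$
strikes fall between these votes, so there are at most $4m_p+5$ stretches.
The votes in a stretch have a common label $\ell$, and they are all hidden
or all visible. Call the stretch \emph{wrong} if it is hidden and
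$\ell\ne\lambda$, or visible and $\ell=\lambda$. The difference to be
bounded is a signed sum of the excesses of the wrong stretches. By
Lemma~\ref{lem:quiet}, it is enough to show that every wrong stretch of
$p$ is $m_p$-quiet.

Take a stretch that is not $m_p$-quiet. A level-$m_p$ exchange lies
between its first and last votes. This exchange begins after $\tau$ and
within the period, and it is examined because $m_p\ge r_p$. It is not a
strike, so $\ell s_h\ge\frac14$. If the stretch is hidden, the exchange is
dirty, and Lemma~\ref{lem:score} gives $\ell\rho(h)\ge\frac14-7\eta>0$.
Hence $\ell=\lambda$. If the stretch is visible, the exchange is clean,
and in the same way $\ell=-\lambda$. In neither case is the stretch wrong.
\end{proof}

Define
\[
\Delta=\max_{I,\ell}|x(V(I,\ell))|,
\]
where $I$ ranges over all time intervals. This quantity does not depend on
$K$.

\begin{corollary}
\label{cor:view}
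In every execution, the set $K$ of votes used by any process that returns
satisfies $|x(K)|\le2508n+5\Delta$.
\end{corollary}
\begin{proof}
Lemmas~\ref{lem:before}, \ref{lem:three}, and~\ref{lem:track} give
$|x(H)|\le627n+3(627n+\Delta)$. The set $K\cup H$ of all votes is the
union of the two label classes, so its excess is at most $2\Delta$ in
absolute value.
\end{proof}

\subsection{Outcome of the coin}

It remains to make $\Delta$ small, and this concerns only two ordinary
random walks.

\begin{lemma}
\label{lem:tube}
There are constants $\delta_0>0$ and $M_0$ with the following property.
Let $M\ge M_0$ and $v\in\{-1,+1\}$, and let $T(i)$ be the sum of the first
$i$ terms of a sequence of independent fair signs. With probability at
least $\delta_0$,
\[
\bigl|T(i)-vi/\sqrt M\bigr|\le\sqrt M/100\qquad\text{for all }0\le i\le M.
\]
\end{lemma}
\begin{proof}
By Donsker's theorem \cite{Billingsley}, the linear interpolation of
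$i/M\mapsto T(i)/\sqrt M$ converges in distribution to Brownian motion on
$[0,1]$. The paths at uniform distance less than $1/100$ from $u\mapsto
vu$ form an open set of positive Wiener measure. Let $\delta_0$ be half of
this measure.
\end{proof}

\begin{theorem}
\label{thm:coin}
If $B\ge\max(M_0,10^9)$, the coin has parameter $\delta_0^2$.
\end{theorem}
\begin{proof}
Fix $v$ and an adversary. Draw two independent sequences of fair signs,
one for each label, and let every vote take the next unused sign from the
sequence for its label. The label of a vote is determined by the past, so
this does not change the distribution of the execution. With probability
at least $\delta_0^2$, both sequences satisfy the conclusion of
Lemma~\ref{lem:tube} with $M=L$. Assume that they do.

At most $L$ votes are cast, and each set $V(I,\ell)$ uses consecutive
terms of one sequence. So $\Delta\le\sqrt L/50$. Any process that returns
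has $|K|\ge L/4$, since even a single report is that large. By
Corollary~\ref{cor:view},
\[
v\,\sigma(K)=\frac{|K|}{\sqrt L}+v\,x(K)
\ge\frac{\sqrt L}{4}-\frac{\sqrt L}{10}-2508n
=\bigl(0.15\sqrt B-2508\bigr)n>0 .
\]
Thus every process that returns, returns $v$.
\end{proof}

\subsection{When \algname Decides}
\label{sec:end}

We now go back to the race. The following lemma holds in both models. It
needs a little care because the coins of different rounds may run at the
same time.

\begin{lemma}
\label{lem:rounds}
If the coin has parameter $\delta$, then for every $m\ge0$ the probability
that some process enters round $m+3$ is at most $(1-\delta)^m$.
\end{lemma}
\begin{proof}
Let $v_r$ be the index of whichever flag of round $r$ is raised first. It
is determined before anyone invokes coin $r$. Say that coin $r$
\emph{fails} if it ever returns $-v_r$.

Suppose that coin $r$ does not fail. A process that sets $a_{-v_r}[r]$ in
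step 2 finds $a_{v_r}[r]$ raised in step 4, and so takes the value of the
coin. Any other process keeps $v_r$ or takes the value of the coin. Hence
everyone who enters round $r+1$ prefers $v_r$. By Lemma~\ref{lem:first},
neither $a_{-v_r}[r+1]$ nor $a_{-v_r}[r+2]$ is ever set, so every process
that completes step 3 of round $r+2$ decides. It follows that round $m+3$
is entered only if coins $1,\dots,m$ all fail.

Until $v_r$ is determined, put $u_r=1-\delta$. Afterwards, let $u_r$ be
the supremum, over all adversaries continuing from the current state of
coin $r$, of the probability that it has failed or will fail. When $v_r$
is determined the coin is still in its initial state, so $u_r$ does not
increase at that step. A step of coin $r$ does not increase $u_r$ in
expectation, by the definition of a supremum, and no other step affects
it. Since each step affects at most one $u_r$, the product $u_1\cdots u_m$
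is a non-negative supermartingale. It starts at $(1-\delta)^m$, and it
reaches $1$ if all $m$ coins fail. The maximal inequality for
supermartingales gives the bound.
\end{proof}

\begin{theorem}
\label{thm:main}
In the message-passing model with a strong adversary and fewer than $n/2$
crashes, \algname solves consensus, and each process sends an expected
$O(n)$ messages. The expected total is $O(n^2)$.
\end{theorem}
\begin{proof}
Agreement and validity are Lemma~\ref{lem:safety}. If one correct process
decides, its announcement makes every correct process decide. If none
does, then none halts. In that case all their flag operations finish, and
by Lemma~\ref{lem:live} and induction on $r$ they complete every round
$r$. By Theorem~\ref{thm:coin} and Lemma~\ref{lem:rounds}, this has
probability $0$.

In each round a process sends $O(n)$ messages for its own flag operations
and $O(1)$ for those of each other process. Conditioned on the history up
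to the first invocation of coin $r$, it sends an expected $O(n)$ messages
in that coin, by Lemma~\ref{lem:cost}. No messages belong to a round that
nobody enters, and by Lemma~\ref{lem:rounds} the expected number of rounds
entered is $O(1)$. Announcing the decision takes $n$ more messages.
\end{proof}

\begin{corollary}
For $1\le t<n/2$, consensus tolerating $t$ crashes can be solved with an
expected $O(nt)$ messages.
\end{corollary}
\begin{proof}
Let the first $2t+1$ processes run \algname among themselves, and let each
of them send its decision to all $n$ processes.
\end{proof}

Theorem~\ref{thm:main} is optimal up to a constant factor. The quadratic
lower bound is known (see \cite{AAKS}). For completeness we prove it in
our model, using the isolation argument of Dolev and Reischuk \cite{DR}.

\begin{theorem}
Any consensus protocol that tolerates $t\ge2$ crashes sends an expected
$\Omega(t^2)$ messages against some adversary.
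\end{theorem}
\begin{proof}
First, no process $p$ can decide without receiving a message. By validity
it would have to decide its own input $b$. The others, if they all have
input $-b$ and hear nothing from $p$, must decide $-b$, since $p$ might
have had input $-b$ and crashed. This would violate agreement.

Fix a set $W$ of $\lfloor t/2\rfloor$ processes. Let all processes take
steps in turn, deliver all messages between processes outside $W$, and
delay all other messages indefinitely. The \emph{contacts} of $p$ are the
processes that send to $p$ or to which $p$ sends. Suppose that, with
positive probability, only finitely many messages are sent and some $p\in
W$ has at most $t/2$ contacts. Then we can fix $p$, its set of contacts
$C$, and a time after which nothing is sent or delivered, so that this
event still has positive probability. At that time, crash the at most $t$
processes in $(C\cup W)\setminus\{p\}$, discard their undelivered
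messages, and continue fairly. On the event in question the survivors
notice no change, and $p$ never receives a message. This contradicts
termination.

So the delaying schedule almost surely produces at least $|W|t/4$
messages. Any finite prefix of it can be continued fairly, and a long
enough prefix has at least $|W|t/5$ messages in expectation.
\end{proof}

\section{Termination with Single-Writer Registers}
\label{sec:sw}

With registers, a vote is public as soon as it is written, and the
difficulty lies in stopping. Processes read the votes at different times
while others are still voting, so they may obtain $n$ different totals.
Bracha and Rachman \cite{BR} pay a factor of $\log n$ for a union bound
over these totals. Attiya and Censor \cite{AC} avoid it with a
multi-writer bit that stops all voters at once. We let each voter notice
the end after a geometrically distributed number of votes. The more
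processes have stopped, the shorter this delay is, and the union bound
becomes a convergent series.

Let $L=Bn^2$, for a large integer constant $B$. For each instance of the
coin, a process's register holds the number of votes it has cast, their
sum, and a \emph{mark}, initially absent. The process repeats the
following steps.
\begin{enumerate}
\item Cast a vote, and write the new count and sum.
\item Read a register chosen uniformly at random. If it is marked, leave
the loop.
\item If its own count is a multiple of $n$, read all registers. If the
counts add up to at least $L$, leave the loop.
\end{enumerate}
On leaving the loop it marks its register, reads all registers once more,
and returns the sign of the total of the sums.

\begin{theorem}
\label{thm:sw}
With this coin, \algname solves wait-free consensus from single-writer
registers against a strong adversary in an expected $O(n^2)$ total steps.
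\end{theorem}
\begin{proof}
Once $L$ votes have been written, each process leaves the loop no later
than the next time it writes a count divisible by $n$. So at most
$L+n^2\le2L$ votes are cast, and the coin takes $O(n^2)$ steps in every
execution. The flag operations of a round also take $O(n^2)$ steps. By
Lemmas~\ref{lem:safety} and~\ref{lem:rounds}, it remains to show that the
coin has a constant parameter.

Fix $v$, and let $T(i)$ be the sum of the first $i$ votes in the order in
which they are cast. Take $B\ge M_0$. By Lemma~\ref{lem:tube} with $M=2L$,
with probability at least $\delta_0$ we have
\begin{equation}
\label{eq:lead}
v\,T(i)\ge\tfrac23\sqrt L\qquad\text{for all }L\le i\le2L .
\end{equation}

Let $p_k$ be the $k$th process to mark its register, and let $\tau_k$ be
the time at which it does so. Between $L$ and $2L$ votes have been cast by
then. Let $R_k$ be the number of votes cast after $\tau_k$. Let $W_k$ be
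the sum of those among them that are cast before $p_k$, in its final pass,
reads the voter's register. If there is no $k$th mark, put $R_k=W_k=0$.
Each process has at most one unwritten vote, so the total computed by
$p_k$ is within $n$ of $T(i)+W_k$ for some $i\in[L,2L]$.

After $\tau_k$, each random choice in step 2 selects a marked register
with probability at least $k/n$. A process therefore casts more than $j$
further votes with probability at most $(1-k/n)^j$, which gives $\E R_k\le
n^2/k$. For $s\ge0$, put $y_s=n^2\sqrt B\,2^{-s/2}$. By Markov's
inequality,
\[
\Pr[R_{2^s}>y_s]\le B^{-1/2}\,2^{-s/2}.
\]
Whether a vote counts toward $W_k$ is determined before it is cast, and
$R_k$ is non-increasing in $k$. So for $2^s\le k<2^{s+1}$, the maximal
form of the Azuma--Hoeffding inequality gives
\[
\Pr\bigl[\,|W_k|>\sqrt L/4\text{ and }R_{2^s}\le y_s\bigr]
\le2\exp\Bigl(-\frac{L}{32y_s}\Bigr)
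=2\exp\bigl(-\sqrt B\,2^{s/2}/32\bigr).
\]
The probability that some $|W_k|$ exceeds $\sqrt L/4$ is thus at most
\[
\sum_{s\ge0}\Bigl(B^{-1/2}\,2^{-s/2}
+2^{s+1}\exp\bigl(-\sqrt B\,2^{s/2}/32\bigr)\Bigr).
\]
This does not depend on $n$, and it tends to $0$ as $B$ grows. Choose
$B\ge9$ large enough to make it at most $\delta_0/2$. With probability at
least $\delta_0/2$, (\ref{eq:lead}) holds and every $|W_k|$ is at most
$\sqrt L/4$. Then $v$ times each computed total is at least
$\frac5{12}\sqrt L-n>0$, and no process returns $-v$.
\end{proof}

This bound is also optimal. Attiya and Censor \cite{AC} prove that
wait-free consensus against a strong adversary takes an expected
$\Omega(n^2)$ steps even with multi-writer registers.

\section{Conclusions and Open Problems}

Asynchronous consensus with a minority of crash failures and a strong
adversary has message complexity $\Theta(n^2)$, and the wait-free problem
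with single-writer registers has step complexity $\Theta(n^2)$. In both
cases the improvement comes from replacing a fixed timetable by a random
one. Noisy scheduling was proposed as an assumption about the environment
\cite{Aspnes}. These results show that random timing is also useful as a way to
design protocols when the environment offers no such help. Several
questions remain.

\paragraph*{Short messages.}
Our protocol sends $O(n^3\log n)$ bits. The long messages provide
property (K), which prevents the adversary from revealing a vote without
also revealing its past. We do not know whether $O(n^2)$ messages of
$O(\log n)$ bits are enough.

\paragraph*{Constants.}
We have not tried to optimize the constants. They are far too large for
practical use, mostly because of Lemma~\ref{lem:tube}. A more direct
analysis of the two labeled walks should do much better.

\paragraph*{Few failures.}
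For $t=o(n)$ there is still a gap between the upper bound $O(nt)$ and the
lower bound $\Omega(t^2)$. The term $nt$ comes entirely from delivering
the decision to the processes that did not take part in reaching it.

\paragraph*{Work per process.}
Theorem~\ref{thm:sw} bounds only the total number of steps. With
multi-writer registers, $O(n)$ expected steps per process suffice
\cite{AspnesC}. With single-writer registers, the best bound we know of is
$O(n\log^2 n)$ \cite{AW}. It would be interesting to know whether a linear
bound is possible there.

\begin{thebibliography}{99}

\bibitem{AAKS} D.~Alistarh, J.~Aspnes, V.~King, and J.~Saia.
Communication-efficient randomized consensus. \emph{Distributed
Computing}, 31(6):489--501, 2018. Earlier version in DISC 2014.

\bibitem{Aspnes} J.~Aspnes. Fast deterministic consensus in a noisy
environment. \emph{Journal of Algorithms}, 45(1):16--39, 2002.

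\bibitem{AspnesC} J.~Aspnes and K.~Censor. Approximate shared-memory
counting despite a strong adversary. \emph{ACM Transactions on
Algorithms}, 6(2), 2010.

\bibitem{AH} J.~Aspnes and M.~Herlihy. Fast randomized consensus using
shared memory. \emph{Journal of Algorithms}, 11(3):441--461, 1990.

\bibitem{AW} J.~Aspnes and O.~Waarts. Randomized consensus in expected
$O(n\log^2 n)$ operations per processor. \emph{SIAM Journal on Computing},
25(5):1024--1044, 1996.

\bibitem{AB} K.~J. {\AA}str\"om and B.~Bernhardsson. Comparison of Riemann
and Lebesgue sampling for first order stochastic systems. In \emph{IEEE
Conference on Decision and Control}, 2002.

\bibitem{ABD} H.~Attiya, A.~Bar-Noy, and D.~Dolev. Sharing memory robustly
in message-passing systems. \emph{Journal of the ACM}, 42(1):124--142,
1995.

\bibitem{AC} H.~Attiya and K.~Censor. Tight bounds for asynchronous
randomized consensus. \emph{Journal of the ACM}, 55(5), 2008.

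\bibitem{BenOr} M.~Ben-Or. Another advantage of free choice: Completely
asynchronous agreement protocols. In \emph{PODC}, 1983.

\bibitem{Billingsley} P.~Billingsley. \emph{Convergence of Probability
Measures}. Wiley, second edition, 1999.

\bibitem{Bracha} G.~Bracha. An $O(\log n)$ expected rounds randomized
Byzantine generals protocol. \emph{Journal of the ACM}, 34(4):910--920,
1987.

\bibitem{BR} G.~Bracha and O.~Rachman. Randomized consensus in expected
$O(n^2\log n)$ operations. In \emph{WDAG}, 1991.

\bibitem{CKS} C.~Cachin, K.~Kursawe, and V.~Shoup. Random oracles in
Constantinople: Practical asynchronous Byzantine agreement using
cryptography. \emph{Journal of Cryptology}, 18(3):219--246, 2005.

\bibitem{Chandra} T.~D. Chandra. Polylog randomized wait-free consensus.
In \emph{PODC}, pages 166--175, 1996.

\bibitem{Demers} A.~Demers et al. Epidemic algorithms for replicated
database maintenance. In \emph{PODC}, 1987.

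\bibitem{DR} D.~Dolev and R.~Reischuk. Bounds on information exchange for
Byzantine agreement. \emph{Journal of the ACM}, 32(1):191--204, 1985.

\bibitem{FLP} M.~J. Fischer, N.~A. Lynch, and M.~S. Paterson.
Impossibility of distributed consensus with one faulty process.
\emph{Journal of the ACM}, 32(2):374--382, 1985.

\bibitem{LRV} Z.~Liu, B.~Radunovi\'c, and M.~Vojnovi\'c. Continuous
distributed counting for non-monotonic streams. In \emph{PODS}, 2012.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing
families IV: Bipartite Ramanujan graphs of all sizes. In \emph{FOCS},
2015. arXiv:1505.08010.

\bibitem{MW} M.~Mizrahi and R.~Wattenhofer. Subcubic coin tossing in
asynchrony without PKI. arXiv:2603.02071, 2026.

\bibitem{MMR} A.~Most\'efaoui, H.~Moumen, and M.~Raynal. Signature-free
asynchronous binary Byzantine consensus with $t<n/3$, $O(n^2)$ messages,
and $O(1)$ expected time. \emph{Journal of the ACM}, 62(4), 2015.

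\end{thebibliography}

\end{document}
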